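\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\sP}{\mathsf P}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\DRL}{DRL}
\DeclareMathOperator{\logDR}{logDR}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\logCH}{logCH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theo}{Theorem}[section]
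\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title[Correlated double ramification cycles of arbitrary rank]{The multiple cover formula for correlated double ramification cycles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blomme, Carocci and Urundolil Kumaran split the double double ramification cycle of two $r$-th powers according to the Weil pairing, and showed that the pieces obey a multiple cover formula over $\QQ$. We prove such a formula for any number of line bundles, any finite abelian group of exponent $r$, and the finer splitting by symplectic orbits of torsion points. It holds for sections of arbitrary semi-abelian degenerations of principally polarized abelian varieties, with coefficients in $\ZZ[1/r]$. The result is optimal in two respects: no smaller ring of coefficients works, and it accounts for every linear relation between the refined logarithmic cycles that is valid for all ramification profiles. We deduce a multiple cover formula for the logarithmic Gromov--Witten classes of toric varieties of every dimension.
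\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the contact orders of a logarithmic stable map have a common divisor, the map carries a torsion invariant, its \emph{correlator}. Blomme and Carocci developed the resulting refinement of Gromov--Witten theory for $\PP^1$-bundles \cite{BC1,BC2}, and used it to prove the multiple cover formula (MCF) for abelian surfaces \cite{BC3}; see \cite{OP} for another approach to the latter. With Urundolil Kumaran they then proved an MCF for the double double ramification cycle and for toric surfaces \cite{BCU}. They suggest in \cite[Section~1.5.2]{BCU} that something similar may happen in higher dimension. In this paper we find and prove the formula in all dimensions, and show that there are no further universal linear relations.

\subsection{Higher double ramification cycles}

Let $\cL_1,\dots,\cL_m$ be line bundles of degree $0$ on a log curve $C\to S$ of genus $g$ over a log smooth base. The locus where all of them are fiberwise trivial has a logarithmic compactification, with a virtual class of codimension $mg$. This is the \emph{double ramification cycle of rank $m$}, denoted $\DR(\cL_1,\dots,\cL_m)$. Its lift to the logarithmic Chow ring is a product of cycles of rank one \cite{HS,MR}, for which there is an explicit formula \cite{BHPSS,HMPPS}.

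\subsection{Correlated refinement in arbitrary rank}

\subsubsection{Types and correlators}

Put $G=(\ZZ/r)^m$. On the locus where $\cL_1^r,\dots,\cL_m^r$ are trivial, the $\cL_j$ are $r$-torsion. Writing them in a symplectic basis gives an element
\[(x,y)=(x_1,\dots,x_g,y_1,\dots,y_g)\in G^{2g},\]
well defined up to $\Sp_{2g}(\ZZ/r)$. We call its orbit the \emph{type}, and we call
\[\theta(x,y)=\sum_i x_i\wedge y_i\in\Lambda^2G\]
the \emph{correlator}. The coordinates of $\theta$ are the Weil pairings of the $\cL_j$. The type extends to a locally constant function on the compactified locus. Hence every invariant function $F$ on $G^{2g}$ defines a weighted cycle $\DR(F)$. In particular there is a cycle $\DR^\theta$ for each correlator.

For $m=2$ the correlator lies in $\ZZ/r$, and \cite[Theorem~5.1]{BCU} states that, with rational coefficients,
\begin{equation}\label{eq:BCU}
\DR^\theta(\cL_1^r,\cL_2^r)=\sum_{k\mid r,\theta}k^{2g}\,\DR^{1}(\cL_1^{r/k},\cL_2^{r/k}).
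\end{equation}
Thus $\DR^\theta$ depends only on the order of $\theta$. We will see that this is false for $m=3$.

\subsubsection{Results}

In higher rank, divisors of $r$ have to be replaced by subgroups of $G$. For $H\subseteq G$, let $\DR(H)$ be the ordinary cycle of rank $m$ defined by the triviality of $\bigotimes_j\cL_j^{u_j}$ for all $u\in\ZZ^m$ annihilating $H$. So $\DR(G)=\DR(\cL_1^r,\dots,\cL_m^r)$ and $\DR(0)=\DR(\cL_1,\dots,\cL_m)$. Define the \emph{primitive classes} $\sP(K)$ recursively by
\[\DR(H)=\sum_{K\subseteq H}[H:K]^g\,\sP(K).\]
Let $T_K$ be the average of the subgroup $K\wedge G\subseteq\Lambda^2G$, taken in the group algebra of $\Lambda^2G$.

\begin{theom}[\textbf{\ref{thm:main}} and Corollary \textbf{\ref{cor:MCF}}]
With coefficients in $\ZZ[1/r]$, we have
\begin{equation}\label{eq:MCF}
\sum_{\theta\in\Lambda^2G}\DR^\theta\cdot(\theta)=\sum_{K\subseteq G}[G:K]^g\,\sP(K)\cdot T_K .
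\end{equation}
The class $\sP(K)$ vanishes unless $K$ is generated by a $g$-tuple $x_K\in G^g$. More generally, for every invariant function $F$, summing over these subgroups,
\begin{equation}\label{eq:general}
\DR(F)=\sum_K\Big(\frac1{|K|^g}\sum_{y\in G^g}F(x_K,y)\Big)\,\sP(K).
\end{equation}
The same identities hold for the logarithmic cycles.
\end{theom}

We prove this for any finite abelian group $G$ killed by $r$, and with the Jacobian replaced by any semi-abelian scheme over a normal base that is generically a principally polarized abelian scheme. An equivalent form of \eqref{eq:MCF} is that, for every character $\omega$ of $\Lambda^2G$,
\begin{equation}\label{eq:twisted}
\sum_\theta\omega(\theta)\,\DR^\theta=[G:\rad\omega]^g\,\DR(\rad\omega),
\end{equation}
where $\rad\omega=\{x\in G:\omega(x\wedge G)=1\}$.

For $m=2$ this gives back \eqref{eq:BCU}, now over $\ZZ[1/r]$. Formula \eqref{eq:general} and the vanishing of the primitive classes go beyond \eqref{eq:BCU} already in that rank. The next result says that neither the ring of coefficients nor the list of relations can be improved.

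\begin{theom}[\textbf{\ref{thm:indep}} and Proposition \textbf{\ref{prop:coeff}}]
Let $g\geq1$. For suitable ramification profiles, the classes $\sP(K)$, with $K$ generated by $g$ elements, are linearly independent in $\logCH(\Mbar_{g,n})_\QQ$. If $r$ is prime, they are independent in $H^*(\Mbar_{g,n},\QQ)$. Moreover, for every prime $p\mid r$ there is a genus in which \eqref{eq:BCU} fails with coefficients in $\ZZ_{(p)}$.
\end{theom}

\subsection{Correlated log GW classes of toric varieties}

Let $X$ be a projective simplicial toric variety with cocharacter lattice $N$. Suppose that all contact orders lie in a sublattice $N_0$ of finite index, and put $G=N/N_0$. The log GW class $\gen\gamma_X\in\CH_*(\Mbar_{g,n})_\QQ$ of an insertion $\gamma$ splits into classes $\gen\gamma^\theta_X$ with $\theta\in\Lambda^2G$. Each $H\subseteq G$ defines a toric cover $q_H\colon X_H\to X$ of degree $[G:H]$.

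\begin{theom}[\textbf{\ref{thm:toric}}]
For every descendant insertion $\gamma$ and every character $\omega$ of $\Lambda^2G$ with radical $H$,
\[\sum_\theta\omega(\theta)\,\gen\gamma_X^\theta=[G:H]^{g-1}\,\gen{q_H^*\gamma}_{X_H}.\]
\end{theom}

In even dimension one can contract $\theta$ with a symplectic form. The MCF of \cite{BCU} for toric surfaces then holds unchanged, with the same exponent (Corollary~\ref{cor:toric}).

\begin{expl}
Consider curves in $\PP^3$ all of whose contact orders with the coordinate planes are even, so that $G=(\ZZ/2)^3$. There are eight correlators, and for $\theta\ne0$ the theorem gives
\[\gen\gamma^0_{\PP^3}-\gen\gamma^\theta_{\PP^3}=2^{2g-4}\sum_{K}\gen{q_K^*\gamma}_{X_K}.\]
The sum is over the four lines $K\subset G$ with $K\wedge\theta\neq0$.
\end{expl}

\subsection{Ideas of the proof}

The proof in \cite{BCU}, following \cite{BC2}, applies Pixton's formula on a moduli space of roots, and then counts roots with a given tropicalization on each stratum. We keep from it the principle that only this count should matter; Lemma~\ref{lem:radon} is our version of their count. We justify the principle differently, without any formula for the cycle.

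Suppose that the sum of $F$ over every Lagrangian coset is zero. We build a commutative group $Y\to S$, with disconnected fibers, in which all torsion sections extend. The cycle $\DR(F)$ is obtained by convolving a class on $Y$ with $F$ and restricting to the zero section. In each fiber the identity component contains a Lagrangian, so $F$ is a zero-cycle of degree zero on every component. Convolution with such a cycle is nilpotent on integral Chow groups. Since $F$ is a multiple of an idempotent with the same property, $\DR(F)=0$. Formula \eqref{eq:general} then follows by linear algebra.

The nilpotence statement goes back to Bloch \cite{Bloch}, for abelian varieties over algebraically closed fields. The recent preprint \cite[Section~2]{Hodge} shows that translation by a rational $r$-torsion point of an abelian variety over any field acts trivially on Chow groups with $r$ inverted, and spreads this out over a base. Section~\ref{sec:conv} is a version of that argument for groups which are neither proper nor connected, and for points which are not rational. For related structures on rational Chow groups of degenerate abelian fibrations, see \cite{BMP,BFIM}.

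\subsection{Future directions}

Our argument for toric varieties twists the target by torsors under its dense torus. It therefore does not apply to the non-toric log Calabi--Yau pairs discussed in \cite[Section~1.5.1]{BCU}, and we make no claim about them. It would also be interesting to describe the $r$-primary torsion classes by which \eqref{eq:BCU} fails integrally.

\subsection{Plan of the paper}

Section~\ref{sec:alg} contains the computations in finite groups, and Section~\ref{sec:semiab} the results on commutative group schemes. The refined cycles are defined in Section~\ref{sec:DR}, and the MCF is proved in Section~\ref{sec:MCF}. Section~\ref{sec:opt} shows that it is optimal. Toric varieties are treated in Section~\ref{sec:toric}.

\section{Algebraic preliminaries}\label{sec:alg}

Throughout, $G$ is a finite abelian group with $rG=0$. We put $R=\ZZ[1/r]$ and $\Pi=\Sp_{2g}(\ZZ/r)$. We write $\cS_g(G)$ for the set of subgroups of $G$ that can be generated by $g$ elements, and $\mu(H,K)$ for the M\"obius function of the lattice of all subgroups. For $K\subseteq G$, the subgroup $K\wedge G\subseteq\Lambda^2G$ is generated by the $x\wedge y$ with $x\in K$ and $y\in G$, and
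\[T_K=\frac1{|K\wedge G|}\sum_{\theta\in K\wedge G}(\theta)\in R[\Lambda^2G].\]

\subsection{Sums over Lagrangian cosets}

The group $\Pi$ acts on $G^{2g}=(\ZZ/r)^{2g}\otimes G$ and preserves $\theta(x,y)=\sum x_i\wedge y_i$. A function on $G^{2g}$ is \emph{invariant} if it is constant on $\Pi$-orbits. A \emph{Lagrangian} is a $\Pi$-translate of $L_0=0\times(\ZZ/r)^g$. We denote by $\one_H$ the characteristic function of $H^{2g}\subseteq G^{2g}$.

\begin{lem}\label{lem:radon}
Let $F$ be an invariant function with values in an $R$-module. For $K\in\cS_g(G)$, the expression
\[\cR F(K)=\frac1{|K|^g}\sum_{y\in G^g}F(x,y)\]
does not depend on the $g$-tuple $x$ generating $K$. Moreover:
\begin{enumerate}
\item for any $K\subseteq G$, the function $F_K=\sum_{H\subseteq K}\mu(H,K)[K:H]^g\,\one_H$ satisfies $\cR F_K(K')=\delta_{K,K'}$ for all $K'\in\cS_g(G)$;
\item the function $F(x,y)=(\theta(x,y))\in R[\Lambda^2G]$ satisfies $\cR F(K)=[G:K]^g\,T_K$.
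\end{enumerate}
\end{lem}

\begin{proof}
Any two surjections $(\ZZ/r)^g\to K$ differ by some $h\in\mathrm{GL}_g(\ZZ/r)$. Indeed, we may assume that $\ZZ/r$ is local, and then each surjection is the direct sum of a projective cover and a zero map. Since $\mathrm{diag}(h,{}^th^{-1})\in\Pi$, the first claim follows.

The value $\cR\one_H(K')$ is $[H:K']^g$ if $K'\subseteq H$, and $0$ otherwise. Therefore
\[\cR F_K(K')=\sum_{K'\subseteq H\subseteq K}\mu(H,K)[K:K']^g=\delta_{K,K'}.\]
For (2), the map $y\mapsto\sum x_i\wedge y_i$ is a homomorphism from $G^g$ onto $K\wedge G$, so its fibers all have the same size.
\end{proof}

We write $*$ for the convolution of functions on $G^{2g}$, and $\delta_0$ for its unit.

\begin{lem}\label{lem:idem}
There is an invariant function $E\colon G^{2g}\to R$ with the following properties:
\begin{enumerate}
\item $E*E=E$;
\item for every Lagrangian $L$, the sum of $E$ over each coset of $L\otimes G$ is zero;
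\item $F*E=F$ for every invariant $F$ with $\cR F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_L$ be $|G|^{-g}$ times the characteristic function of $L\otimes G$. It is an idempotent. Let $E$ be the convolution product of the $\delta_0-e_L$ over all Lagrangians $L$. It is an invariant idempotent with $E*e_L=0$, which gives (1) and (2). If $\cR F=0$ then $F*e_{L_0}=0$. By invariance $F*e_L=0$ for all $L$, which gives (3).
\end{proof}

\subsection{Cyclic correlators}

The next lemma converts identities of the form \eqref{eq:twisted} into identities of the form \eqref{eq:BCU}. Whenever roots of unity occur, we extend scalars from $R$ to the free $R$-module $R[e^{2\pi i/r}]$.

\begin{lem}\label{lem:cyclic}
Let $D^t(d)$, for $d\mid r$ and $t\in\ZZ/d$, be elements of an $R$-module, and put $D(d)=\sum_tD^t(d)$. Let $s\in\ZZ$. Suppose that $\sum_t\zeta^tD^t(d)=k^sD(d/k)$ whenever $\zeta$ is a root of unity of order $k\mid d$. Then
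\[D^t(r)=\sum_{k\mid r,t}k^sD^1(r/k).\]
\end{lem}

\begin{proof}
The sum of $\zeta^{-t}$ over the roots of order $j$ is the Ramanujan sum $\sum_{k\mid j,t}k\,\mu(j/k)$. Fourier inversion therefore gives
\[D^t(d)=\sum_{k\mid d,t}k^s\cdot\frac kd\sum_{l\mid d/k}\mu(l)\,l^s\,D\Big(\frac d{kl}\Big).\]
Applied to $(d/k,1)$ in place of $(d,t)$, this formula shows that the factor following $k^s$ is $D^1(d/k)$.
\end{proof}

\section{Background on semi-abelian schemes}\label{sec:semiab}

\subsection{Conventions}

Stacks are algebraic and of finite type over $\CC$. A \emph{quotient stack} is the quotient of an algebraic space by a linear algebraic group; an example is $\Mbar_{g,n}$. Its integral Chow groups are those of \cite{EG}. We use the compatibilities of Gysin maps from \cite[Chapter~6]{Fulton} without comment, and we identify $\mu_r$ with $\ZZ/r$.

Let $S$ be a normal stack and $A\to S$ a semi-abelian scheme of relative dimension $g$. We assume that $A$ is a principally polarized abelian scheme over a dense open substack $S^\circ$. The main example is the Jacobian, of multidegree zero, of a generically smooth family of nodal curves.

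\subsection{Degeneration of torsion points}

Symplectic bases of $A[r]$ form a $\Pi$-torsor over $S^\circ$. Let $S'\to S$ be the normalization of $S$ in this torsor. It is finite and representable, and $\Pi$ acts transitively on its geometric fibers.

\begin{lem}\label{lem:torsion}
\leavevmode
\begin{enumerate}
\item The tautological basis extends to a $\Pi$-equivariant open immersion of groups $A[r]\times_SS'\hookrightarrow(\ZZ/r)^{2g}\times S'$.
\item Every geometric fiber of this open subgroup contains a Lagrangian.
\item If $\ell\nmid r$ is prime, any $\ell$-subgroup of $\Pi$ acts freely on the geometric fibers of $S'\to S$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $S$ is a scheme. The group $A[r]\times_SS'$ is \'etale and separated over $S'$. In particular it is normal, so the locally constant map to $(\ZZ/r)^{2g}$ defined over $S^\circ$ extends. The resulting morphism is \'etale, separated and birational, hence an open immersion. By density it respects the group law and the action of $\Pi$.

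For (2), let $s$ be a geometric point of $S'$. Pull back to a strictly henselian trait with closed point at $s$ and generic point over $S^\circ$. The Tate module of $A_s$, at the primes dividing $r$, is the fixed part $T^f$ of the Tate module of the generic fiber. Grothendieck's orthogonality theorem \cite[Exp.~IX, 2.4 and 3.5]{SGA7} says that, for semi-abelian reduction, $(T^f)^\perp$ is the Tate module $T^t$ of the maximal torus of $A_s$. So $T^t$ is an isotropic direct summand and $T^f=(T^t)^\perp$. Extending a basis of $T^t$ to a symplectic basis, we find a Lagrangian summand between $T^t$ and $T^f$. Now reduce modulo $r$.

For (3), the stabilizer of $s$ acts trivially on $A_s[r]$, because $A$ is pulled back from $S$. By (1) and (2) it fixes a Lagrangian pointwise. The pointwise stabilizer of a Lagrangian in $\Pi$ has order $r^{g(g+1)/2}$.
\end{proof}

\subsection{Convolution with zero-cycles}\label{sec:conv}

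Let $Y$ be a commutative algebraic group over a field $k$ of characteristic zero. For a closed point $x$, the addition and projection maps $\mathrm{add},\mathrm{pr}\colon x\times Y\to Y$ are finite \'etale, and we put $\Phi_x=\mathrm{pr}_*\mathrm{add}^*$. By linearity, each zero-cycle $z$ gives an endomorphism $\Phi_z$ of $\CH_*(Y)$. We have $\Phi_z\Phi_{z'}=\Phi_{z*z'}$, where $z*z'=\mathrm{add}_*(z\times z')$.

\begin{lem}\label{lem:nilp}
If $z$ has degree zero on each connected component of $Y$, then $\Phi_z$ is nilpotent on the integral Chow group $\CH_*(Y)$.
\end{lem}

\begin{proof}
If $\dim Y=0$ then $z=0$, so assume $\dim Y>0$. The components of $Y$ are smooth and quasi-projective. By Bertini's theorem \cite{AK}, each contains a smooth irreducible curve through the points of $z$ that lie on it. Let $C$ be the union of these curves and $\bar C$ its smooth compactification. The Galois group permutes the geometric components of an irreducible curve transitively, so $z$ has degree zero on every geometric component of $\bar C$.

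Let $z^{(n)}$ be the push-forward of $z^{\times n}$ to the symmetric power $\bar C^{(n)}$. We claim that it is rationally equivalent to zero for $n>h^1(\bar C,\cO)$. Let $s\colon\bar C\times\bar C^{(n-1)}\to\bar C^{(n)}$ be the sum of divisors, and consider the divisor class $\xi_n=s_*(z\times\bar C^{(n-1)})$. The fiber at $D\in\bar C^{(n)}$ of the corresponding line bundle is
\[\bigotimes_x\mathrm{Nm}_{k(x)/k}\big(\cO(D)|_x\big)^{\otimes z_x},\qquad\text{where } z=\sum_xz_x[x].\]
This expression is multiplicative in $D$, so $s^*\xi_n=z\times1+1\times\xi_{n-1}$. By the projection formula $\xi_n^n=s_*(z\times\xi_{n-1}^{n-1})$, and by induction $\xi_n^n=z^{(n)}$. The same expression defines a line bundle on the Picard stack of $\bar C$. Automorphisms act trivially on it because $z$ has multidegree zero, so it descends to the Picard scheme. Thus $\xi_n$ is pulled back from a smooth scheme of dimension $h^1(\bar C,\cO)$, and the claim follows.

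Fix such an $n$, and let $\Sigma\colon C^{(n)}\to Y$ be the sum in $Y$. Given a cycle $y$ on $Y$, pull it back along the flat map
\[C^{(n)}\times Y\to Y,\qquad(D,x)\mapsto\Sigma(D)+x,\]
and take the closure in $\bar C^{(n)}\times Y$. As $\bar C^{(n)}$ is smooth and projective, this correspondence defines a homomorphism $\CH_0(\bar C^{(n)})\to\CH_*(Y)$. It sends a zero-cycle $w$ supported in $C^{(n)}$ to $\Phi_{\Sigma_*w}(y)$. Taking $w=z^{(n)}$ gives $\Phi_z^n(y)=0$.
\end{proof}

Now let $Z$ be an algebraic space of finite type over $\CC$. Let $Y\to Z$ be a smooth separated commutative group of finite type, and $\cV\subseteq Y$ a finite \'etale subgroup. A locally constant function $F\colon\cV\to R$ acts on $\CH_*(Y)_R$ by
\[\Phi_F(y)=\mathrm{pr}_*(F\cdot\mathrm{add}^*y),\qquad\mathrm{add},\mathrm{pr}\colon\cV\times_ZY\to Y.\]
This action is defined on cycles, and \'etale locally on $Z$ it is a linear combination of translations. Hence $\Phi_F\Phi_{F'}=\Phi_{F*F'}$ for the fiberwise convolution.

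\begin{prop}\label{prop:kill}
Let $E\colon\cV\to R$ be locally constant with $E*E=E$. Suppose that the sum of $E$ over the points of $\cV$ in any connected component of any geometric fiber of $Y$ is zero. Then $\Phi_E=0$ on $\CH_*(Y)_R$.
\end{prop}

\begin{proof}
We use noetherian induction on $Z$, which we may take to be reduced. Let $\eta$ be a generic point of $Z$. On $\CH_*(Y_\eta)_R$ the operator $\Phi_E$ is idempotent. It is also nilpotent, by Lemma~\ref{lem:nilp} applied to a power of $r$ times $E$. So it is zero. Thus, for $y\in\CH_*(Y)_R$, the class $\Phi_E(y)$ vanishes over an open neighbourhood of $\eta$. By excision $\Phi_E(y)=i_*y'$, where $i$ is the inclusion of the part of $Y$ over a proper closed subspace of $Z$. By induction,
\[\Phi_E(y)=\Phi_E^2(y)=i_*\Phi_E(y')=0.\qedhere\]
\end{proof}

\section{Correlated higher double ramification cycles}\label{sec:DR}

\subsection{The cycle attached to a lattice}

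Let $N_0\subseteq N$ be lattices of rank $m\geq1$ with $G=N/N_0$. For $H\subseteq G$, let $N_H\subseteq N$ be its preimage, and put $A_H=A\otimes N_H\cong A^m$. The natural maps $A_0\to A_H\to A_G$ are \'etale, separated and surjective. We call their composition $\iota$. The map $a\otimes n\mapsto a\otimes rn$ induces an isomorphism
\begin{equation}\label{eq:kernel}
A[r]\otimes G\cong\ker\iota,
\end{equation}
as one checks in a basis of $N$ adapted to $N_0$. It identifies $A[r]\otimes H$ with $\ker(A_0\to A_H)$.

Fix a section $\sigma$ of $A_0$ over $S^\circ$. Its image in $A_H$ is a section over $S^\circ$, and we let
\[\aj_H\colon U_H\to A_H\]
be the normalization of the closure of that section. Thus $U_H$ is the unique normal stack, finite and representable over $A_H$, which contains $S^\circ$ as a dense open substack mapping by $\sigma$. It does not change when $S^\circ$ is shrunk. With $e$ the zero section, put $\DRL_H=\aj_H^{-1}(e)$. The projection $\epsilon\colon\DRL_H\to S$ is finite. We drop the index when $H=G$.

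\begin{defi}
Let $Z\to S$ be a morphism from a quotient stack, let $U_Z=U\times_SZ$, and let $c\in\CH_*(U_Z)_R$. We set
\[\DR(G;c)=\epsilon_*e^!c\in\CH_*(Z)_R.\]
When $Z=S$ and $c=[U]$, we omit $c$ from the notation.
\end{defi}

The class $\DR(G)$ is the intersection of the zero section with the closure of $\iota\sigma$. For curves this description is due to Holmes \cite{Holmes}; see also \cite{BHPSS}. Allowing a general $c$ takes care of insertions and of operational classes.

\subsection{Types}

Let $u$ be a geometric point of $\DRL$, and pass to a smooth chart of $S$. As $\iota$ is \'etale, $u$ has a connected \'etale neighbourhood $W$ in $U$ with a map $\rho\colon W\to A_0$ such that $\iota\rho=\aj$ and $\rho(u)=0$. Any two such maps agree near $u$. The open part $W^\circ$ over $S^\circ$ is connected, since $W$ is normal. On it,
\[\tau=\sigma-\rho\]
is a section of $\ker\iota=A[r]\otimes G$. In a symplectic basis at a point of $W^\circ$, it becomes an element of $G^{2g}$. The $\Pi$-orbit of this element is independent of all choices, and we call it the \emph{type} of $u$. The zero section is open in $\ker\iota$, so $\rho$ vanishes on $\DRL$ near $u$. The type is therefore locally constant on $\DRL$.

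\begin{defi}
An invariant function $F\colon G^{2g}\to R$ defines, through the type, a locally constant function on $\DRL$. We set
\[\DR(F;c)=\epsilon_*(F\cdot e^!c)\in\CH_*(Z)_R.\]
When $F$ is the characteristic function of $\{(x,y):\theta(x,y)=\theta\}$, we write $\DR^\theta(c)$.
\end{defi}

\begin{lem}\label{lem:sub}
The stack $U_H$ is open in $U$, and $\DRL_H$ is the open and closed part of $\DRL$ where the type lies in $H^{2g}$. Consequently $\DR(\one_H;c)$ is the unrefined cycle attached to the lattice $N_H$ and to the restriction of $c$. We denote it by $\DR(H;c)$.
\end{lem}

\begin{proof}
The stack $U\times_{A_G}A_H$ is normal and finite over $A_H$, so $U_H$ is the union of those of its components that meet the section $\sigma$. Hence $U_H\to U$ is representable, \'etale, separated and birational, and so it is an open immersion.

If $u\in\DRL_H$, then $\aj_H$ and the image of $\rho$ in $A_H$ are two lifts of $\aj$ vanishing at $u$. They agree near $u$, so $\tau$ lies in $A[r]\otimes H$. Conversely, suppose that $\tau$ lies in $A[r]\otimes H$. Then $\rho$ defines a map $W\to U\times_{A_G}A_H$ which agrees with $\sigma$ on $W^\circ$. It therefore lands in $U_H$, and it sends $u$ into $\DRL_H$. Finally, $A_H\to A_G$ is \'etale, so the scheme structures and the Gysin maps agree.
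\end{proof}

\begin{rem}\label{rem:push}
Let $\pi\colon S_1\to S$ be proper and representable, with $S_1$ normal and each of its components dominating a component of $S$. Let $U_1$ be the stack attached to the pull-back of $(A,\sigma)$. There is a proper map $\pi\colon U_1\to U$, and it preserves types because $\rho$ can be pulled back. Hence $\pi_*\DR(F;c_1)=\DR(F;\pi_*c_1)$.
\end{rem}

\subsection{Comparison with the logarithmic construction}\label{sec:log}

\subsubsection{Twists}
Let $C\to S$ be a log curve over a log smooth stack, and let $A$ be its Jacobian. Take $N_0=\ZZ^m$, $N=\frac1r\ZZ^m$ and $\sigma=(\cL_1,\dots,\cL_m)$, so that $\iota$ is multiplication by $r$.

Consider the stack of tuples of piecewise linear functions $\alpha_j$, modulo constants, such that each $\cL_j^r(\alpha_j)$ has multidegree zero. By \cite{MW} it is log \'etale over $S$, and its Abel--Jacobi map to $A^m$ is finite. (The universal case of one line bundle is treated there, and a fine and saturated fiber product is finite over the ordinary one.) This stack is therefore normal and contains the trivial locus of the log structure of $S$ as a dense open substack. So it equals $U$, and $\DR(G)$ is the usual cycle $\DR(\cL_1^r,\dots,\cL_m^r)$. The same argument applies to any lattice $N_H$, using the coordinates of $\sigma$ in a basis of $N_H$.

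\subsubsection{The Weil pairing}
On the neighbourhood $W$ above, $\mathcal T_j=\cL_j\otimes\rho_j^{-1}$ is an $r$-torsion logarithmic line bundle. It equals $\cL_j$ at $u$ and $\tau_j$ on $W^\circ$. The logarithmic Weil pairing of \cite{BC2} is locally constant, and is the classical pairing on smooth curves. So the pairing of $\cL_i$ and $\cL_j$ at $u$ is that of $\tau_i$ and $\tau_j$, which is the coordinate $\theta_{ij}$ of $\theta(\tau)$. For $m=2$, our $\DR^\theta$ is thus the class defined in \cite[Section~4.3]{BCU}.

\subsubsection{Logarithmic classes}\label{sec:logclass}
After a logarithmic modification of $S$, the map $U\to S$ is an open immersion and $\aj$ is a closed immersion. This is the almost twistability of \cite[Section~4]{HS}. On such a model, $\beta\mapsto\DR(F;\beta|_{U_Z})$ is an operational class, which we call $\logDR(F)$. For $F=\one_H$ it represents the usual logarithmic cycle $\logDR(H)$.

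Let $f\colon S_1\to S$ be a map to such a model, with $S_1$ normal and $f^{-1}(S^\circ)$ dense. Then $f^{-1}(U)$ is normal and closed in $A_G\times_SS_1$, so it is the stack $U$ attached to $S_1$. Hence $\logDR(F)$ commutes with these pull-backs, and in particular it defines a class in $\logCH(S)$. Any identity between the classes $\DR(F;c)$ that holds for all $c$ also holds between the classes $\logDR(F)$.

\section{Multiple cover formula for higher DR cycles}\label{sec:MCF}

Let $(A/S,\sigma)$, $N_0\subseteq N$ and $c$ be as in Section~\ref{sec:DR}. The \emph{primitive classes} are
\[\sP(K;c)=\sum_{H\subseteq K}\mu(H,K)\,[K:H]^g\,\DR(H;c).\]
By M\"obius inversion, $\DR(H;c)=\sum_{K\subseteq H}[H:K]^g\,\sP(K;c)$.

\begin{theo}\label{thm:main}
In $\CH_*(Z)\otimes\ZZ[1/r]$ we have $\sP(K;c)=0$ for $K\notin\cS_g(G)$, and for every invariant function $F$,
\[\DR(F;c)=\sum_{K\in\cS_g(G)}\cR F(K)\,\sP(K;c).\]
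\end{theo}

\begin{coro}\label{cor:MCF}
Formulas \eqref{eq:MCF} and \eqref{eq:twisted} hold for the classes $\DR^\theta(c)$. In particular, $\DR^\theta(c)$ depends only on the cyclic subgroup generated by $\theta$.
\end{coro}

\begin{proof}
Formula \eqref{eq:MCF} is the theorem combined with Lemma~\ref{lem:radon}(2). A character $\omega$ sends $T_K$ to $1$ if $K\subseteq\rad\omega$, and to $0$ otherwise, which gives \eqref{eq:twisted}. The coefficient of $(\theta)$ in $T_K$ depends only on whether $\theta\in K\wedge G$.
\end{proof}

\begin{coro}\label{cor:scalar}
Let $\Omega$ be a skew-symmetric integer $m\times m$ matrix that is invertible modulo $r$. Let $\DR^t(\cL_1^r,\dots,\cL_m^r)$ be the part of the cycle where $\sum_{i<j}\Omega_{ij}\theta_{ij}=t\in\ZZ/r$. Then, over $\ZZ[1/r]$,
\[\DR^t(\cL_1^r,\dots,\cL_m^r)=\sum_{k\mid r,t}k^{mg}\,\DR^1(\cL_1^{r/k},\dots,\cL_m^{r/k}).\]
For $m=2$ and $\Omega_{12}=1$ this is \eqref{eq:BCU}.
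\end{coro}

\begin{proof}
If $\zeta$ has order $k\mid r$, the character $\theta\mapsto\zeta^t$ has radical $kG$. This subgroup has index $k^m$, and $\DR(kG)=\DR(\cL_1^{r/k},\dots,\cL_m^{r/k})$. The same holds with $r$ replaced by any of its divisors. By \eqref{eq:twisted}, Lemma~\ref{lem:cyclic} applies with $s=mg$.
\end{proof}

Since the unrefined cycles on $\Mbar_{g,n}$ are tautological \cite{HS,MR}, the theorem also shows that the class of each type is tautological.

\subsection{A vanishing statement}

\begin{prop}\label{prop:vanish}
If $F$ is invariant and $\cR F=0$, then $\DR(F;c)=0$.
\end{prop}

\begin{proof}
All the stacks involved are representable over $Z$. Replacing $Z$ by one of the approximating spaces that define its Chow groups \cite{EG}, we may assume that $Z$ is an algebraic space. Since $\CH_*(Z)_R$ is an $R$-module, it suffices to show, for each prime $\ell\nmid r$, that $\DR(F;c)$ is killed by an integer prime to $\ell$.

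\medskip
\textbf{Step 1: Removing the ramification.}
Let $P\subseteq\Pi$ be a Sylow $\ell$-subgroup and $S_1=S'/P$. By Lemma~\ref{lem:torsion}(3), the map $S'\to S_1$ is a $P$-torsor, and $S_1$ is normal, finite and representable over $S$.

Let $U'$ be the normalization of $U$ in the torsor of symplectic bases. The stack attached to $S_1$ is $U_1=U'/P$. The geometric fibers of $U'\to U$ are $\Pi$-orbits, and $P$ acts freely on them because $U'$ maps equivariantly to $S'$. So the number of points in any geometric fiber of $U_1\to U$ divides $[\Pi:P]$. For a subvariety of $U_Z$, the reduced components of its preimage that dominate it therefore have total degree dividing $[\Pi:P]$. It follows that $[\Pi:P]\,c$ is a push-forward from $U_1\times_SZ$.

By Remark~\ref{rem:push}, we may replace $S$ by $S_1$ and $Z$ by $S_1\times_SZ$. From now on $S'\to S$ is a $P$-torsor, and we show that $\DR(F;c)=0$.

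\medskip
\textbf{Step 2: A group containing all torsion points.}
Let $\cV=(G^{2g}\times S')/P$. It is a finite \'etale group over $S$, and invariant functions on $G^{2g}$ descend to locally constant functions on it. By \eqref{eq:kernel} and Lemma~\ref{lem:torsion}(1), $\ker\iota$ is an open subgroup of $\cV$, equal to it over $S^\circ$. Push out the sequence $0\to\ker\iota\to A_0\to A_G\to0$ along this inclusion. We obtain
\[0\to\cV\to Y\to A_G\to0,\qquad Y=(A_0\times_S\cV)/\ker\iota.\]
The map $Y\to A_G$ is a $\cV$-torsor, hence finite \'etale. So $Y$ is a smooth separated group over $S$. The homomorphism $A_0\to Y$ is an isomorphism over $S^\circ$.

The section $\sigma$ splits the finite \'etale cover $U\times_{A_G}Y\to U$ over $S^\circ$. As $U$ is normal, it extends to a lift $b\colon U\to Y$ of $\aj$. This lift is finite, and $\DRL=b^{-1}(\cV)$. Near a point $u\in\DRL$, the difference $b-\rho$ is a section of $\cV$ which extends $\tau$ and takes the value $b(u)$ at $u$. The type of $u$ is therefore the orbit of $b(u)$.

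\medskip
\textbf{Step 3: The refined cycle as a convolution.}
Base change to $Z$, and put $y=b_*c\in\CH_*(Y)_R$. Let $p\colon\cV\to Z$ be the projection. The inclusion $i\colon\cV\to Y$ is the \'etale pull-back of the zero section of $A_G$. Step 2 thus gives
\[\DR(F;c)=p_*(F\cdot i^!y).\]
The restriction of $\mathrm{add}\colon\cV\times_ZY\to Y$ to $\cV\times_Ze$ is $i$, and the restriction of $\mathrm{pr}$ is $p$. Hence
\begin{equation}\label{eq:conv}
\DR(F;c)=e^!\,\Phi_F(y),
\end{equation}
where $e$ is now the zero section of $Y$.

\medskip
\textbf{Step 4: Conclusion.}
Let $s$ be a geometric point of $Z$. By Lemma~\ref{lem:torsion}(2), $(\ker\iota)_s$ contains $L\otimes G$ for some Lagrangian $L$. Since $(A_0)_s$ is connected, $L\otimes G$ lies in the identity component of $Y_s$. Each component of $Y_s$ thus meets $\cV_s$ in a union of cosets of $L\otimes G$. The idempotent $E$ of Lemma~\ref{lem:idem} therefore satisfies the hypotheses of Proposition~\ref{prop:kill}, and $\Phi_E=0$. As $F=F*E$, we get $\Phi_F=0$, and we conclude by \eqref{eq:conv}.
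\end{proof}

\subsection{Proof of the multiple cover formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sub} we have $\sP(K;c)=\DR(F_K;c)$, with $F_K$ as in Lemma~\ref{lem:radon}(1). By that lemma, $\cR$ kills $F_K$ when $K\notin\cS_g(G)$, and it kills
\[F-\sum_{K\in\cS_g(G)}\cR F(K)\,F_K\]
for every invariant $F$. Apply Proposition~\ref{prop:vanish} to these functions.
\end{proof}

\begin{expl}
The vanishing of $\sP(K)$ is a relation between \emph{unrefined} cycles. For $g=1$ and $K=G=(\ZZ/p)^2$ with $p$ prime, it reads
\[\DR(\cL_1^p,\cL_2^p)+p^3\DR(\cL_1,\cL_2)=p\,\DR(\cL_1,\cL_2^p)+p\sum_{j=0}^{p-1}\DR(\cL_1^p,\cL_1^j\otimes\cL_2).\]
\end{expl}

\section{Optimality of the formula}\label{sec:opt}

\subsection{There are no other relations}

A \emph{ramification profile} is a tuple $v\in N_0^n$ with sum zero. It defines the section $\sigma=\cO(\sum v_ip_i)$ over $\cM_{g,n}$, and this section extends over the curves of compact type.

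\begin{theo}\label{thm:indep}
Let $g\geq1$. Fix a list of vectors which generate $N_0$ and have sum zero, and let $v$ be this list repeated $d$ times. For $d$ large enough:
\begin{enumerate}
\item the logarithmic primitive classes $\sP(K)$, for $K\in\cS_g(G)$, are linearly independent in $\logCH(\Mbar_{g,n})_\QQ$;
\item if $r$ is prime, their push-forwards are linearly independent in $H^*(\Mbar_{g,n},\QQ)$.
\end{enumerate}
In particular, an invariant function $F\colon G^{2g}\to\QQ$ satisfies $\logDR(F)=0$ for all ramification profiles if and only if $\cR F=0$.
\end{theo}

We will test the classes on families of curves with $g$ elliptic tails, so we start with a computation in genus one. Let $w_1,\dots,w_m$ be a basis of $N_0$. Let $u\colon N\to\QQ$ be the coordinate along $w_m$, and $\chi\colon G\to\QQ/\ZZ$ the induced character. For $j\mid r$, choose a semi-abelian scheme $\cE$ over a smooth projective curve $B$ whose generic fiber is a non-isotrivial elliptic curve with a rational point $Q$ of order $j$. Its Hodge bundle has degree $\lambda>0$. Let $Z\to B$ be a normal projective model of the fiber power $\cE^{m-1}$, with tautological rational sections $x_1,\dots,x_{m-1}$ of $\cE\times_BZ$. We use the section
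\[\sigma=x_1\otimes w_1+\dots+x_{m-1}\otimes w_{m-1}+Q\otimes w_m.\]

\begin{lem}\label{lem:test}
Let $H\subseteq G$ and $k=|\chi(H)|$. The degree of $\DR(H)$ on $Z$ is $-\lambda\,|H|^2/k^2$ if $j\mid k$, and $0$ otherwise.
\end{lem}

\begin{proof}
We compute after pushing forward along the proper map $(\cE\otimes N_H)\times_BZ\to\cE\otimes N_H$. The form $ku\colon N_H\to\ZZ$ is surjective, and its kernel contains $\gen{w_1,\dots,w_{m-1}}$ with index $|H|/k$. So the closure of $\sigma$ pushes forward to $(|H|/k)^2$ times the preimage of $\overline{kQ}\subset\cE$ under the smooth homomorphism $ku\colon\cE\otimes N_H\to\cE$. The required degree is thus $(|H|/k)^2\deg e^![\overline{kQ}]$. If $kQ=0$, the last factor is $-\lambda$. Otherwise $\overline{kQ}$ does not meet the zero section, because $\cE[j]$ is closed in $\cE$ and \'etale over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
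\textbf{Step 1: Genus one.}
As $j$ runs over the divisors of $r$, the functions $k\mapsto k^{-2}\,\one_{j\mid k}$ form a basis of the functions on divisors of $r$. So, for a fixed basis of $N_0$, the degrees in Lemma~\ref{lem:test} span all functions of the form $H\mapsto|H|^2f(|\chi(H)|)$. Every character $\psi$ of $G$ is induced by a linear form that is integral on $N_0$. Hence $\psi=a\chi$ for some $a\in\ZZ$ and some basis, and then $\psi(H)=0$ if and only if $|\chi(H)|$ divides $a$. We conclude that finitely many families $Z$ give degrees whose span contains all the functions
\begin{equation}\label{eq:testfn}
H\mapsto|H|^2\,\one_{\psi(H)=0},\qquad\psi\in G^\vee.
\end{equation}

\medskip
\textbf{Step 2: Gluing.}
Take $g$ of these families $Z_1,\dots,Z_g$, and attach their elliptic curves at the origins to a fixed rational curve. Every vector of $N_0$ is a non-negative integer combination of the given list. So for large $d$ we can choose disjoint sets of markings whose total weights are the $mg$ basis vectors in use. Place the set of weight $w_l$ at the point $x_l$ of the corresponding tail, or at $Q$ if $l=m$, on a fixed rational bubble if necessary. If $Q=0$, place that set on the central curve instead. Put all remaining markings on the central curve.

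This defines a rational map from $Z=\prod Z_i$ to the compact type locus of $\Mbar_{g,n}$. The Jacobian and its section $\sigma$ pull back to the products of those on the $Z_i$. After an alteration of $Z$, the map extends to a morphism to a model as in Section~\ref{sec:logclass}. Semi-abelian extensions over a normal base are unique. By Section~\ref{sec:logclass} and Remark~\ref{rem:push}, the degree of the pull-back of $\logDR(H)$ is therefore the degree of the alteration times
\[\prod_{i=1}^g\deg_{Z_i}\DR(H).\]

\medskip
\textbf{Step 3: Counting dimensions.}
Let $\mathcal F$ be the space of functions $H\mapsto\phi(\logDR(H))$, where $\phi$ is a linear form on $\logCH(\Mbar_{g,n})_\QQ$. By Steps 1 and 2 it contains all products of $g$ functions \eqref{eq:testfn}. These are the functions
\[H\mapsto|H|^{2g}\,\one_{H\subseteq J^\perp},\qquad J\in\cS_g(G^\vee),\]
and they are linearly independent by triangularity. Since $G^\vee\cong G$, the classes $\logDR(H)$ span a space of dimension $\dim\mathcal F\geq|\cS_g(G)|$. By Theorem~\ref{thm:main}, the $\sP(K)$ with $K\in\cS_g(G)$ span this space. They are therefore a basis of it, which proves (1).

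\medskip
\textbf{Step 4: Prime exponent.}
Now $|\chi(H)|\in\{1,r\}$, so two families for each basis suffice in Step 1. The first is $\Mbar_{1,m}\to\Mbar_{1,1}$ with $Q=0$, to which the proof of Lemma~\ref{lem:test} applies unchanged. The second is the fiber of $\Mbar_{1,m+1}\to\Mbar_{1,1}$ over a smooth curve, with $\sigma=\sum_{l\leq m}x_l\otimes w_l$. On it $\DR(H)$ has degree $|H|^2$.

For products $Z$ of these families, gluing is a morphism $f\colon Z\to\Mbar_{g,n}$ of smooth proper stacks. The smoothing parameters of the non-separating nodes are part of a system of local coordinates on both sides. The existence of a twist with given slopes is a condition on the lengths of non-separating edges only. So, \'etale locally on $\Mbar_{g,n}$, the stack $U_H$ is the base change of a birational toric morphism to the affine space of these parameters \cite{Holmes,MW}. It follows that $Z\times_{\Mbar_{g,n}}U_H$ is normal with dense compact type locus, and that its fundamental class is $f^![U_H]$. Thus $f^*\DR(H)$ is the cycle $\DR(H)$ of the family $Z$. The linear forms used in Step 3 now factor through $H^*(\Mbar_{g,n},\QQ)$, which proves (2).
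\end{proof}

\begin{expl}
Let $G=(\ZZ/p)^3$ and $g\geq1$. A nonzero $\theta\in\Lambda^2G$ determines a plane in $G$. For a line $K$, the class $\sP(K)$ occurs in $\DR^\theta$ exactly when $K$ lies in this plane. So, for profiles as in Theorem~\ref{thm:indep}, the correlators of order $p$ give $p^2+p+1$ distinct classes in $H^*(\Mbar_{g,n},\QQ)$. No formula depending only on the order of $\theta$ can hold in rank three.
\end{expl}

\begin{rem}
Part (2) of the theorem does not hold for all $r$. For $m=1$, the class $\DR(H)\in\CH^g(\Mbar_{g,n})_\QQ$ is a polynomial in $|H|$ of degree at most $2g$ \cite{Spelier}. This gives further relations as soon as $G=\ZZ/r$ has more than $2g+1$ subgroups. By part (1), they do not lift to the logarithmic Chow ring.
\end{rem}

\subsection{The ring of coefficients}

Both sides of \eqref{eq:BCU} are integral classes, so one can ask whether $r$ has to be inverted.

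\begin{prop}\label{prop:coeff}
For every prime $p\mid r$ there is a genus $g$ such that \eqref{eq:BCU} fails in $\CH^*(\Mbar_{g,1})\otimes\ZZ_{(p)}$.
\end{prop}

\begin{proof}
Take $\cL_1=\cL_2=\cO$. Then $\DRL=\Mbar_{g,1}$, every type is zero, and the cycle is $\lambda_g^2$. For $\theta=0$, formula \eqref{eq:BCU} says that $(r^{2g}-1)\lambda_g^2=0$.

Choose a cyclic cover $C\to\PP^1$ of degree $p$ and genus $g\geq1$, marked at a ramification point. It defines a map $B(\ZZ/p)\to\Mbar_{g,1}$. The Hodge bundle pulls back to a sum of nontrivial characters, since $\PP^1$ has no holomorphic differentials. So $\lambda_g^2$ pulls back to a generator of $\CH^{2g}(B(\ZZ/p))=\ZZ/p$, and it is not killed by $r^{2g}-1$.
\end{proof}

For $g=1$, the relation $(r^2-1)\lambda_1^2=0$ over $\ZZ[1/r]$ agrees with the presentation $\CH^*(\Mbar_{1,1})=\ZZ[\lambda_1]/(24\lambda_1^2)$ of \cite{EG}.

\section{Multiple cover formula for toric varieties}\label{sec:toric}

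Let $X$ be a projective simplicial toric variety of dimension $m$, with torus $\TT=N\otimes\mathbb G_m$ and with its toric log structure. Let $v\in N_0^n$ be a ramification profile, with $n\geq1$ and $2g-2+n>0$. We apply the previous results to $S=\Mbar_{g,n}$ and $\sigma=\cO(\sum v_ip_i)$, with rational coefficients.

Ranganathan and Urundolil Kumaran \cite{RUK} related the stack $\Mbar_{g,v}(X)$ of stable log maps \cite{AC,GS} to the higher DR cycle. We use a form of their comparison in which it is easy to change the lattice.

\subsection{Maps twisted by a torsor}

Let $C\to A_G$ be the pull-back of the universal curve, and let $\mathcal P$ be the universal $\TT$-torsor on $C$, trivialized along $p_1$. Give $X_{\mathcal P}=\mathcal P\times^{\TT}X$ the log structure pulled back from $[X/\TT]$. Let $\cM\to A_G$ be the stack of stable log maps from curves $C'$ to the fibers of $X_{\mathcal P}\to A_G$, with contact orders $v$, such that $C'\to C$ is the stabilization of the pointed curve $C'$.

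\begin{lem}\label{lem:M}
The stack $\cM$ is a normal Deligne--Mumford stack, with a dense open substack that is a $\TT$-torsor over $\cM_{g,n}$. The map $\cM\to A_G$ factors through a proper map $h\colon\cM\to U$. Its fiber over the zero section is $\Mbar_{g,v}(X)$, and
\[[\Mbar_{g,v}(X)]^{\mathrm{vir}}=e^![\cM].\]
\end{lem}

\begin{proof}
The condition on $C'\to C$ is closed, and the degree of the map is determined by $v$. The groupified characteristic sheaf of $X_{\mathcal P}$ is globally generated. So $\cM$ is Deligne--Mumford and proper over $A_G$ by \cite[Theorems~0.1 and~0.2]{GS}.

Let $\mathfrak M$ be the stack of prestable log maps to $[X/\TT]$ with contact orders $v$. It is log \'etale over the stack of prestable curves \cite[Proposition~3.2]{AW}. A $\TT$-torsor of multidegree zero on $C'$ descends to the stabilization. Once trivialized at $p_1$, it is uniquely isomorphic to a fiber of $\mathcal P$. So a point of $\cM$ is a point of $\mathfrak M$ together with a trivialization of its torsor at $p_1$, subject to the open conditions of multidegree zero and stability. That is, $\cM$ is open in a $\TT$-torsor over $\mathfrak M$.

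Hence $\cM$ is log smooth, so it is normal and the locus where its log structure is trivial is dense. This locus parametrizes smooth curves with a rational section of $\mathcal P$ of divisor $\sum v_ip_i$. It is a $\TT$-torsor over $\cM_{g,n}$, mapping to $A_G$ by $\iota\sigma$. By normality, $\cM\to A_G$ factors through $U$.

Over the zero section we have $X_{\mathcal P}=C\times X$, and the fiber of $\cM$ is $\Mbar_{g,v}(X)$. Lifting a map from $[X/\TT]$ to $X$ means trivializing its torsor. The obstruction theory $(R\pi_*\cO\otimes N)^\vee$ of $\Mbar_{g,v}(X)$ over $\mathfrak M$ is accordingly pulled back from the trivial section of the stack of $\TT$-torsors; compare \cite[Section~3.3]{RUK}. The marking $p_1$ identifies the multidegree zero part of that stack with $A_G\times B\TT$. The virtual pull-back from $\mathfrak M$ is therefore the flat pull-back to $\cM$ followed by $e^!$.
\end{proof}

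\subsection{Correlated logarithmic Gromov--Witten classes}

The map $h$ sends $\Mbar_{g,v}(X)$ to $\DRL$, so every stable log map has a type and a correlator. An \emph{insertion} is a class $\gamma=\prod_i\psi_i^{k_i}\,\mathrm{ev}_i^*\gamma_i$ with $\gamma_i\in\CH^*(X)_\QQ$. This includes classes on the toric strata that receive the markings, since all such classes are restricted from $X$. With $\pi$ the map to $\Mbar_{g,n}$, put
\[\gen\gamma^F_X=\pi_*\big(F\cdot\gamma\cap[\Mbar_{g,v}(X)]^{\mathrm{vir}}\big).\]
We write $\gen\gamma_X$ when $F=1$, and $\gen\gamma^\theta_X$ for the part with correlator $\theta$.

For $H\subseteq G$, let $X_H$ be the toric variety with the same fan as $X$ and with lattice $N_H$. Let $q_H\colon X_H\to X$ be the natural finite map. The vectors $v_i$ are also contact orders for $X_H$, and $q_H^*\gamma$ denotes the insertion obtained by pulling back each $\gamma_i$.

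\begin{theo}\label{thm:toric}
For every insertion $\gamma$, Theorem~\ref{thm:main} holds with $\DR(F;c)$ replaced by $\gen\gamma^F_X$ and $\DR(H;c)$ replaced by $[G:H]^{-1}\gen{q_H^*\gamma}_{X_H}$. In particular, if $\omega$ is a character of $\Lambda^2G$ with radical $H$, then
\[\sum_\theta\omega(\theta)\,\gen\gamma^\theta_X=[G:H]^{g-1}\,\gen{q_H^*\gamma}_{X_H}.\]
\end{theo}

\begin{proof}
Write each $\gamma_i$ as a polynomial in $\TT$-invariant Cartier divisors. These define line bundles on $X_{\mathcal P}$, so $\gamma$ extends to a class $\tilde\gamma$ on $\cM$. Put $c=h_*(\tilde\gamma\cap[\cM])$. By Lemma~\ref{lem:M},
\[\gen\gamma^F_X=\DR(F;c).\]

Let $h_H\colon\cM_H\to U_H$ and $c_H$ be the corresponding objects for $X_H$, using the pull-backs of the same divisors. Composition with the finite map $q_H$ preserves stability and does not change the source curve. It gives a map
\[\cM_H\to h^{-1}(U_H)\]
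which is compatible with the extended insertions. This map is proper, since both sides are proper over $U_H$. On the dense torsors it is equivariant for the isogeny $N_H\otimes\mathbb G_m\to\TT$, so it has degree $[G:H]$. By the projection formula $c_H=[G:H]\,c|_{U_H}$. Lemma~\ref{lem:sub} now gives
\[\gen{q_H^*\gamma}_{X_H}=[G:H]\,\DR(H;c).\]
It remains to apply Theorem~\ref{thm:main} and Corollary~\ref{cor:MCF} to $c$.
\end{proof}

Finally, take $N_0=rN$, and let $\Omega\colon\Lambda^2N\to\ZZ$ be nondegenerate modulo $r$. Let $\gamma$ be an insertion without $\psi$-classes and let $\alpha\in\CH^*(\Mbar_{g,n})_\QQ$, both homogeneous. For $t\in\ZZ/r$, write $\gen{\alpha;\gamma}^t_v$ for the degree of $\alpha$ on $\sum_{\Omega(\theta)=t}\gen\gamma^\theta_X$. For the profile $v/k$, correlators are taken modulo $r/k$.

\begin{coro}\label{cor:toric}
In every even dimension,
\[\gen{\alpha;\gamma}^t_v=\sum_{k\mid r,t}k^{3g-3+n-\deg\alpha}\,\gen{\alpha;\gamma}^1_{v/k}.\]
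\end{coro}

\begin{proof}
If $\zeta$ has order $k\mid r$, the character $\zeta^\Omega$ has radical $H=kG$, and $N_H=kN$. Division by $k$ identifies $X_H$ with $X$ and the profile $v$ with $v/k$. It turns $q_H$ into the $k$-th power map, which multiplies divisor classes by $k$. Theorem~\ref{thm:toric} therefore gives
\[\sum_t\zeta^t\gen{\alpha;\gamma}^t_v=k^{m(g-1)+\deg\gamma}\,\gen{\alpha;\gamma}_{v/k}.\]
All these numbers vanish unless $\deg\alpha+\deg\gamma=(m-3)(1-g)+n$, and in that case the exponent equals $3g-3+n-\deg\alpha$. The same identity holds with $(v,r)$ replaced by $(v/l,r/l)$ for any $l\mid r$. We conclude by Lemma~\ref{lem:cyclic}.
\end{proof}

\end{document}
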